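\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\T{\top}
\def\op{\mathrm{op}}
\def\err{\mathrm{err}}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\Dmin{\Delta_{\min}}
\def\Dmax{\Delta_{\max}}
\def\pmin{\pi^*_{\min}}

\title{A Short Proof of the Convergence of the EM Algorithm Under Multi-Component Gaussian Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Expectation-Maximization (EM) algorithm is the usual way to fit a Gaussian mixture. Bing, Kong and Li (2025) proved that for well-separated components with unknown weights, means and common covariance, it converges locally to the true parameter and attains the minimax rate up to a logarithmic factor. Their proof bounds the partial derivatives of the EM map one block at a time. At the sample level it needs different arguments for small and for large separation.

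We give a short proof of their population level and sample level convergence theorems, without differentiating the EM map. An exact identity writes the difference of two E-steps as a sum over pairs of components, and this reduces the analysis to one scalar. We bound that scalar by the Cauchy--Schwarz inequality at the population level and by Chernoff's bound at the sample level. One argument covers small and large separation alike. The statements also become stronger: the largest separation no longer appears, and the factor $d\log n$ in the rates becomes $d+\log n$.
\end{abstract}
{\em Keywords:} EM algorithm; Exchangeable pairs; Gaussian mixture models; Local convergence.

\section{Introduction}

The Gaussian mixture with a shared covariance is a basic model for data drawn from several unlabeled groups. It posits a hidden label $Y\in[L]=\{1,\ldots,L\}$, where $L\ge2$, and an observed vector $X\in\RR^d$ with
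\begin{equation}\label{model}
\PP(Y=\ell)=\pi_\ell^*>0,\qquad X\mid Y=\ell~\sim~\mathcal N_d(\mu_\ell^*,\Sigma^*),\qquad \Sigma^*\succ0.
\end{equation}
We call this the $L$-GMM. Writing $M^*=(\mu_1^*,\ldots,\mu_L^*)$, the task is to estimate $\theta^*=(\pi^*,M^*,\Sigma^*)$ from independent copies $X_1,\ldots,X_n$ of $X$. Its difficulty is governed by $\pmin=\min_\ell\pi_\ell^*$ and by the squared separations
\[
\Delta_{ak}=(\mu_k^*-\mu_a^*)^\T\Sigma^{*-1}(\mu_k^*-\mu_a^*),\qquad
\Dmin=\min_{a\ne k}\Delta_{ak},\qquad \Dmax=\max_{a\ne k}\Delta_{ak}.
\]

Bing, Kong and Li \cite{BKL} analyzed the EM algorithm \cite{DLR} in this model with all three parts of $\theta^*$ unknown. They showed that a logarithmic separation and a good starting point give linear convergence at the population level and a nearly minimax error at the sample level. Our purpose is to prove these results by a much shorter route.

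\subsection{Related literature}

The link between small overlap and fast asymptotic convergence of EM was made precise in \cite{MXJ}. Explicit basins of attraction for two components were obtained in \cite{BWY}, and in \cite{CMZ} with an unknown covariance. With three or more components the likelihood can have bad local maxima \cite{Jin}, so most guarantees are local. A recent exception is \cite{BB}, which treats population level EM in one dimension with known variance.

For many components, \cite{YYS,ZLS} assume known weights and identity covariance. Kwon and Caramanis \cite{KC} reached logarithmic separation for spherical components, using fresh data in each iteration. Segol and Nadler \cite{SN} enlarged the basin and avoided sample splitting, again with known weights and identity covariance. Table~\ref{tab} lists the closest results.

To our knowledge, the only existing proof for general $L$ and unknown $\Sigma^*$ is that of \cite{BKL}. It reparametrizes $\theta$ by $(\pi,M,\Sigma^{-1}M)$ and bounds the derivatives of the weight and mean updates in each of the three blocks. The sample version repeats these bounds over a net of parameters and adds truncated vector and matrix Bernstein inequalities. Since this restricts $\Dmax$ from above, large separation is handled by a second proof, based on a clustering loss and a leave-one-out analysis.

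\begin{table}[ht]
\centering
\caption{Sample level guarantees. The last two columns omit logarithmic factors.}\label{tab}
\renewcommand{\arraystretch}{1.4}
\resizebox{\textwidth}{!}{
\begin{tabular}{l|c|c|c|c}
\toprule
&Setting&$\Dmin\gtrsim$&$n\pmin\gtrsim$&Error of the means\\
\midrule
\cite{KC}&$\Sigma^*=\sigma^2I_d$, sample splitting&$\log(1/\pmin)$&$d$&$\sqrt{d/(n\pmin)}$\\
\cite{SN}&$\pi^*$ known, $\Sigma^*=I_d$&$\log(1/\pmin)$&$dL+dL/(\pmin\Dmin)$&$\sqrt{dL/n}/\pmin$\\
\cite[Thm.~8]{BKL}&general&$\log(\Dmax/\pmin)$&$dL\Dmax\sqrt{(\Dmax+1/\pmin)(L+\Dmax)}$&$\sqrt{d/(n\pmin)}$\\
\cite[Thm.~11]{BKL}&general&$\log n$&$d+dL^2\pmin+dL^2/(\pmin\Dmin^2)$&$\sqrt{d/(n\pmin)}$\\
\midrule
Theorem~\ref{thm_samp}&general&$\log(1/\pmin)$&$d+dL/\sqrt{\Dmin}$&$\sqrt{d/(n\pmin)}$\\
\bottomrule
\end{tabular}}
\end{table}

\subsection{Our contributions}

\subsubsection{The population level algorithm}

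Theorem~\ref{thm_pop} contains Theorem~2 and Corollary~3 of \cite{BKL}. Its proof rests on one identity. Let $\gamma$ and $\gamma^*$ be the posterior distributions of the label under $\theta$ and $\theta^*$. For any numbers $f_1,\ldots,f_L$,
\begin{equation}\label{identity}
\sum_k\gamma_kf_k-\sum_a\gamma_a^*f_a=\sum_{a\ne k}\gamma_a^*\gamma_k\,(f_k-f_a)\tanh\frac{D_{ak}}2,
\qquad D_{ak}:=\log\frac{\gamma_k}{\gamma_a}-\log\frac{\gamma_k^*}{\gamma_a^*}.
\end{equation}
Because $\gamma_a^*=\PP(Y=a\mid X)$, the $(a,k)$ term integrates to an expectation under component $a$. There $\gamma_k$ is exponentially small in $\Delta_{ak}$, while $D_{ak}$ is an affine function of $X$ whose size is proportional to the current error. Every factor involves the same pair $(a,k)$, which is why $\Dmax$ never enters.

\subsubsection{The sample level algorithm}

Theorem~\ref{thm_samp} and Corollary~\ref{cor_label} contain Theorems~7, 8 and~11 and Corollary~12 of \cite{BKL}. The same identity is used. The bound $|\tanh|\le1$ now caps the influence of an observation that changes cluster, so large separation needs no separate treatment. The other ingredient is that averaging against $\gamma^*$ is a conditional expectation. By Jensen's inequality, every moment bound we need can therefore be computed as if the labels were observed.

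We do not revisit the minimax lower bound of \cite{BKL}, their bounds on the clustering loss and misclustering rate, or their Lipschitz bound for the sample operator. No result of \cite{BKL} is used in our proofs.

Several ideas are borrowed. Comparing the sample update at $\theta$ with the sample update at $\theta^*$ is the decomposition of \cite{BKL}. Centering at the true means and bounding $\gamma_k$ through a single pair of components appear in \cite{KC,SN}. Identity \eqref{identity} is a finite-difference form of the missing information formula for the Jacobian of EM \cite{DLR,Louis}. Its proof is the antisymmetrization familiar from exchangeable pairs \cite{Stein}, although we have not seen it applied to EM. Charging the points that cross a margin to a sum of squared projections is standard for Lloyd-type algorithms \cite{LZ,GZ}.

Section~\ref{sec_EM} defines the algorithms. Sections~\ref{sec_pop}--\ref{sec_init} state the results, and the Appendix proves them in full.

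\paragraph{Notation.} We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\op$ for the operator norm, $x_+=\max(x,0)$ and $x\wedge y=\min(x,y)$. The relation $x\lesssim y$ means $x\le Cy$ for an absolute constant $C$. The symbol $\EE$ is expectation under \eqref{model}, $\EE_n$ is the average over the sample, and $\EE_\circ$ stands for either one.

\section{The EM algorithm under the $L$-GMM}\label{sec_EM}

At a parameter $\theta=(\pi,M,\Sigma)$, the E-step computes
\[
\gamma_k(x;\theta)~\propto~\pi_k\exp\left\{-\tfrac12(x-\mu_k)^\T\Sigma^{-1}(x-\mu_k)\right\},\qquad \sum_k\gamma_k(x;\theta)=1.
\]
Given nonnegative weights $g_1,\ldots,g_L$ that sum to one at each observation, the M-step returns $\theta^+=(\pi^+,M^+,\Sigma^+)$ with
\begin{equation}\label{Mstep}
\pi_\ell^+=\EE_\circ[g_\ell],\qquad \mu_\ell^+=\frac{\EE_\circ[g_\ell X]}{\pi_\ell^+},\qquad
\Sigma^+=\sum_\ell\EE_\circ\left[g_\ell(X-\mu_\ell^+)(X-\mu_\ell^+)^\T\right].
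\end{equation}
One EM iteration applies \eqref{Mstep} to $g_k=\gamma_k(X;\theta)$. The choice $\EE_\circ=\EE$ gives the population level iterates $\theta^{(t)}$, and $\EE_\circ=\EE_n$ gives the sample level iterates $\wh\theta^{(t)}$. When $\Sigma^*$ is known, the covariance is held at $\Sigma^*$ throughout.

\section{Convergence of the population level EM algorithm}\label{sec_pop}

We measure error by the distances used in \cite{BKL}:
\begin{gather*}
d(\pi,\pi^*)=\max_\ell\frac{|\pi_\ell-\pi_\ell^*|}{\pi_\ell^*},\qquad
d(M,M^*)=\max_\ell\|\Sigma^{*-1/2}(\mu_\ell-\mu_\ell^*)\|,\\
d(\Sigma,\Sigma^*)=\|\Sigma^{*-1/2}(\Sigma-\Sigma^*)\Sigma^{*-1/2}\|_\op.
\end{gather*}
Let $\err(\theta)$ be the sum of the three, and define the basin
\[
\cB=\left\{\theta:~d(\pi,\pi^*)\le\tfrac12,~~d(M,M^*)\le\tfrac14\sqrt{\Dmin},~~d(\Sigma,\Sigma^*)\le\tfrac13\right\}.
\]

\begin{theorem}\label{thm_pop}
There are absolute constants $C_0,c_0>0$ such that, if
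\begin{equation}\label{sep}
\Dmin\ge C_0\log(1/\pmin),
\end{equation}
then for every $\theta^{(0)}\in\cB$ and $t\ge1$,
\[
\err(\theta^{(t)})\le\kappa^t\left\{1\wedge\err(\theta^{(0)})\right\},\qquad \kappa=\exp(-c_0\Dmin).
\]
This holds for both known and unknown $\Sigma^*$.
\end{theorem}
\begin{proof}See Appendix~\ref{app_pop}.\end{proof}

\begin{remark}[Comparison of the conditions]\label{rem_pop}
Theorem~2 of \cite{BKL} has the additional term $\log(\Dmax/\Dmin)$ in \eqref{sep} and the additional factor $\Dmax^2/\pmin$ in $\kappa$. Its basin has constants $c_\mu$ and $c_\Sigma$ in place of $1/4$ and $1/3$, subject to $2c_\mu+\sqrt2c_\Sigma<\sqrt2-1$. This forces $c_\mu<0.21$ and $c_\Sigma<0.30$, so that basin lies inside $\cB$.
\end{remark}

\section{Convergence of the sample level EM algorithm}\label{sec_samp}

Set $\eta=(d+\log n)/n$.

\begin{theorem}\label{thm_samp}
There are absolute constants $C_0,C_1>0$ such that the following holds under \eqref{sep} and
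\begin{equation}\label{size}
n\pmin\ge C_1\left(d+\log n+\frac{dL}{\sqrt{\Dmin}}\right).
\end{equation}
With probability at least $1-n^{-1}$, simultaneously for all $\wh\theta^{(0)}\in\cB$ and $t\ge1$,
\[
\err(\wh\theta^{(t)})\lesssim4^{-t}+\sqrt{\eta/\pmin},\qquad
d(\wh\Sigma^{(t)},\Sigma^*)\lesssim4^{-t}+\sqrt\eta+L\eta.
\]
This holds for both known and unknown $\Sigma^*$.
\end{theorem}
\begin{proof}See Appendix~\ref{app_samp}.\end{proof}

\begin{remark}[Recovering the rates of \cite{BKL}]
The hypotheses of their Theorems~7 and~8 and Corollary~12 each imply $n\pmin\ge CdL\log n$ for a large $C$, and hence \eqref{size}. Their Theorem~11 assumes $n\pmin\ge Cd\log n$ and at least
\[
n\ge CdL^2\log n\,\{1+(\pmin\Dmin)^{-2}\}\ge\frac{2CdL^2\log n}{\pmin\Dmin}.
\]
The geometric mean of these two lower bounds on $n\pmin$ is at least $CdL\log n/\sqrt{\Dmin}$, so \eqref{size} holds again. In every case $n\gtrsim dL^2\log n$, because $1/\pmin\ge L$, and therefore $L\eta\lesssim\sqrt\eta$. For $t\ge\log n$, Theorem~\ref{thm_samp} then gives
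\[
d(\wh\pi^{(t)},\pi^*)+d(\wh M^{(t)},M^*)\lesssim\sqrt{\frac{d+\log n}{n\pmin}},\qquad
d(\wh\Sigma^{(t)},\Sigma^*)\lesssim\sqrt{\frac{d+\log n}n}.
\]
These are their rates with $d+\log n$ in place of $d\log n$. When $d\ge\log n$, they have the same order as the lower bounds in \cite[Theorem~13]{BKL}.
\end{remark}

\section{Initialization from preliminary labels}\label{sec_init}

Theorem~11 and Corollary~12 of \cite{BKL} also allow EM to start from approximate labels. This case reduces to Theorem~\ref{thm_samp}. For weights $g_{ik}\ge0$ with $\sum_kg_{ik}=1$, which may depend on the data, put $\varphi=n^{-1}\sum_{i,k}g_{ik}\Delta_{Y_ik}$.

\begin{cor}\label{cor_label}
Assume \eqref{sep} and \eqref{size}, and let $c>0$ be a small enough absolute constant. Suppose that
\[
L\varphi\le c\,(1\wedge\pmin\Dmin)^2\quad(\Sigma^*\text{ unknown}),\qquad\text{or}\qquad
\varphi+\sqrt\varphi\le c\,\pmin\Dmin\quad(\Sigma^*\text{ known}).
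\]
On the event of Theorem~\ref{thm_samp}, the M-step with weights $g$ lands in $\cB$. The bounds of that theorem therefore apply to the subsequent iterates.
\end{cor}
\begin{proof}See Appendix~\ref{app_label}.\end{proof}

Our $n\varphi$ is the loss $\phi$ of \cite{BKL}. The two conditions above follow from condition (b) of their Theorems~10 and~9, respectively.

\appendix

\section{Proofs of Section~\ref{sec_pop}: the population level EM algorithm}\label{app_det}

\paragraph{Conventions.} The map $X\mapsto\Sigma^{*-1/2}X$ commutes with EM and preserves the three distances, so we take $\Sigma^*=I_d$. Then $N=X-\mu_Y^*$ is standard Gaussian and independent of $Y$. Write
\[
\gamma_k^*=\gamma_k(\cdot;\theta^*),\qquad R_{ak}=\sqrt{\Delta_{ak}},\qquad \nu_{ak}=(\mu_k^*-\mu_a^*)/R_{ak}.
\]
Since $\pmin\le1/L\le1/2$, a large $C_0$ in \eqref{sep} makes $\Dmin$ exceed any given absolute constant. In particular $\Dmin\ge2$, so $\err(\theta)\le1/3$ implies $\theta\in\cB$. With $c_1=10^{-6}$, a large $C_0$ also gives
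\begin{equation}\label{rho}
\rho:=\max_a\sum_{k\ne a}\Delta_{ak}^3e^{-c_1\Delta_{ak}}\le Le^{-3c_1\Dmin/4}\le\pmin e^{-c_1\Dmin/2}.
\end{equation}
For known $\Sigma^*$ the proofs are unchanged, except that the covariance error is zero.

\subsection{Three deterministic lemmas}

These lemmas serve both levels. For weights $g$, define
\[
b_\ell=\EE_\circ[g_\ell(X-\mu_\ell^*)],\qquad S=\sum_\ell\EE_\circ[g_\ell(X-\mu_\ell^*)(X-\mu_\ell^*)^\T].
\]
Call $g$ \emph{$(s,T)$-accurate} if, for all $\ell$,
\begin{equation}\label{acc}
|\pi_\ell^+-\pi_\ell^*|\le s\sqrt{\pi_\ell^*}+\frac T{\Dmin},\qquad
\|b_\ell\|\le s\sqrt{\pi_\ell^*}+\frac T{\sqrt{\Dmin}},\qquad
\|S-I_d\|_\op\le s+2T.
\end{equation}

\begin{lemma}[M-step]\label{lem_M}
Let $g$ be $(s,T)$-accurate and put $r=s/\sqrt{\pmin}+T/(\pmin\sqrt{\Dmin})$. Then $d(\pi^+,\pi^*)\le r$. If $d(\pi^+,\pi^*)\le1/2$, then also
\[
d(M^+,M^*)\le2r,\qquad d(\Sigma^+,\Sigma^*)\le s+2T+2L\pmin r^2.
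\]
In particular, $r\le1/2$ implies $\err(\theta^+)\le5(r+T)$.
\end{lemma}
\begin{proof}
The first bound is immediate. By \eqref{Mstep}, $\mu_\ell^+-\mu_\ell^*=b_\ell/\pi_\ell^+$ and $\Sigma^+=S-\sum_\ell b_\ell b_\ell^\T/\pi_\ell^+$. Now use $\pi_\ell^+\ge\pi_\ell^*/2$ and $\|b_\ell\|\le r\sqrt{\pi_\ell^*\pmin}$. The last claim follows from $s\le r$ and $L\pmin\le1$.
\end{proof}

With $D_{ak}$ as in \eqref{identity}, the scalar that drives the analysis is
\begin{equation}\label{T}
T_\circ(\theta)=\sup_{\|u\|=1}\EE_\circ\Bigl[\sum_{a\ne k}\gamma_a^*(X)\,\gamma_k(X;\theta)\,
R_{ak}\bigl(R_{ak}+|u^\T(X-\mu_a^*)|\bigr)\bigl(1\wedge|D_{ak}(X)|\bigr)\Bigr].
\end{equation}
We denote it by $T(\theta)$ for $\EE$ and by $T_n(\theta)$ for $\EE_n$.

\begin{lemma}[E-step]\label{lem_E}
If $\gamma^*$ is $(s,0)$-accurate, then $\gamma(\cdot;\theta)$ is $(s,T_\circ(\theta))$-accurate.
\end{lemma}
\begin{proof}
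We first prove \eqref{identity}. Its left side equals
\begin{align*}
\sum_{a,k}\gamma_a^*\gamma_k(f_k-f_a)&=\frac12\sum_{a,k}(\gamma_a^*\gamma_k-\gamma_k^*\gamma_a)(f_k-f_a)\\
&=\frac12\sum_{a,k}(\gamma_a^*\gamma_k+\gamma_k^*\gamma_a)(f_k-f_a)\tanh\frac{D_{ak}}2,
\end{align*}
because $\gamma_a^*\gamma_k/(\gamma_k^*\gamma_a)=e^{D_{ak}}$. The product $(f_k-f_a)\tanh(D_{ak}/2)$ is symmetric in $(a,k)$, so \eqref{identity} follows.

For a unit vector $u$, the numbers $\pi_\ell^+$, $u^\T b_\ell$ and $u^\T Su$ equal $\EE_\circ[\sum_kg_kf_k(X)]$ with, respectively,
\begin{equation}\label{tests}
f_k(x)=1\{k=\ell\},\qquad 1\{k=\ell\}\,u^\T(x-\mu_k^*),\qquad \{u^\T(x-\mu_k^*)\}^2.
\end{equation}
For $a\ne k$, let $G=R_{ak}(R_{ak}+|u^\T(x-\mu_a^*)|)$. In the three cases,
\begin{equation}\label{incr}
|f_k(x)-f_a(x)|~\le~G/\Dmin,\qquad G/\sqrt{\Dmin},\qquad 2G.
\end{equation}
Insert these bounds and $|\tanh(D/2)|\le1\wedge|D|$ into \eqref{identity}, and apply $\EE_\circ$.
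\end{proof}

\begin{lemma}[Log-odds]\label{lem_odds}
Let $\theta\in\cB$, and let $\eps\in(0,1]$ satisfy $\eps\ge1\wedge\err(\theta)$. There are $\beta_1,\ldots,\beta_L\in\RR^d$ such that the vectors $w_{ak}=(\beta_k-\beta_a)/R_{ak}$ have norm at most one and, for $a\ne k$, $R=R_{ak}$ and $x=\mu_a^*+z$,
\begin{equation}\label{odds}
\log\gamma_k(x;\theta)\le-\frac{R^2}8+R\,(\nu_{ak}+5\eps w_{ak})^\T z,\qquad
|D_{ak}(x)|\le5\eps R\,(R+|w_{ak}^\T z|).
\end{equation}
\end{lemma}
\begin{proof}
Put $\delta=\mu_k^*-\mu_a^*$, $h_\ell=\mu_\ell-\mu_\ell^*$ and $P=\Sigma^{-1}$. The hypotheses give $\|h_\ell\|\le(\eps\wedge\frac14)R$ and $|\log(\pi_\ell/\pi_\ell^*)|\le2\eps$. They also place the eigenvalues of $P$ in $[\frac34,\frac32]$ and give $\|P-I_d\|_\op\le\frac32\eps$. Expanding the squares shows that $\log(\gamma_k/\gamma_a)=-m+v^\T z$, where
\[
m=\log\frac{\pi_a}{\pi_k}+\frac12(\delta+h_k)^\T P(\delta+h_k)-\frac12h_a^\T Ph_a,\qquad v=P(\delta+h_k-h_a).
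\]
At $\theta^*$ these become $m^*=\log(\pi_a^*/\pi_k^*)+R^2/2$ and $v^*=\delta$. Using \eqref{sep} and $R^2\ge2$,
\begin{align*}
m&\ge-\log(2/\pmin)+\tfrac12\left(\tfrac34\cdot\tfrac9{16}-\tfrac32\cdot\tfrac1{16}\right)R^2=\tfrac{21}{128}R^2-\log(2/\pmin)\ge\tfrac18R^2,\\
|m-m^*|&\le4\eps+\left(\tfrac34+\tfrac32+\tfrac3{16}\right)\eps R^2\le5\eps R^2,\\
\|v-v^*\|&\le\tfrac32\eps R+3\eps R\le5\eps R.
\end{align*}
Take $\beta_\ell=(P\mu_\ell-\mu_\ell^*)/(5\eps)$, so that $v-v^*=5\eps Rw_{ak}$. Since $\gamma_k\le\gamma_k/\gamma_a$ and $D_{ak}=m^*-m+(v-v^*)^\T z$, both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_pop}}\label{app_pop}

Because $\gamma_a^*(X)=\PP(Y=a\mid X)$, the weights $\gamma^*$ are $(0,0)$-accurate under $\EE$. In particular $\theta^*$ is a fixed point. Let $\theta\in\cB\setminus\{\theta^*\}$ and $\eps=1\wedge\err(\theta)$.

For the same reason, the $(a,k)$ term of \eqref{T} equals $\pi_a^*$ times an expectation over $X=\mu_a^*+N$. Write $R=R_{ak}$. The vector $\nu_{ak}+5\eps w_{ak}$ in \eqref{odds} has norm at most $6$, so with $\lambda=1/288$,
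\[
\EE[\gamma_k^2\mid Y=a]\le\EE[\gamma_k^\lambda\mid Y=a]\le\exp(-\lambda R^2/8+18\lambda^2R^2)=\exp(-R^2/4608).
\]
By Cauchy--Schwarz and the second bound in \eqref{odds}, the $(a,k)$ term is at most
\[
5\pi_a^*\eps R^2e^{-R^2/9216}\left\{\EE\left[(R+|u^\T N|)^2(R+|w_{ak}^\T N|)^2\right]\right\}^{1/2}
\lesssim\pi_a^*\eps R^4e^{-c_1R^2}.
\]
Summing over $a\ne k$ gives $T(\theta)\lesssim\rho\eps$. By Lemmas~\ref{lem_M} and~\ref{lem_E} with $s=0$, and by \eqref{rho}, for large $C_0$ we have $r\le T(\theta)/\pmin\le1/2$ and
\[
\err(\theta^+)\le10\,T(\theta)/\pmin\le e^{-c_1\Dmin/4}\,\eps\le1/3.
\]
Thus $\theta^+\in\cB$, and induction proves the theorem with $c_0=c_1/4$.\qed

\section{Proofs of Sections~\ref{sec_samp} and~\ref{sec_init}: the sample level EM algorithm}

Throughout, \eqref{sep} and \eqref{size} are in force, so $\eta\le\pmin/C_1$ and $dL/n\le1/C_1$. We use two textbook facts.

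\begin{itemize}
\item \emph{Bernstein's inequality} \cite[Theorem~2.10]{BLM}. If $\EE|F|^q\le\sigma^22^qq!$ for all integers $q\ge2$, then $|\EE_nF-\EE F|\le4\sigma\sqrt{\tau/n}+2\tau/n$ with probability at least $1-2e^{-\tau}$.
\item \emph{Nets} \cite[Sections~4.2 and~4.4]{Ver}. By comparing volumes, the unit ball and unit sphere of a $p$-dimensional normed space have $\delta$-nets of size at most $(1+2/\delta)^p$. If $u$ ranges over a $\frac14$-net of the Euclidean sphere, then $\|b\|\le2\max_u|u^\T b|$ for vectors $b$, and $\|A\|_\op\le2\max_u|u^\T Au|$ for symmetric matrices $A$.
\end{itemize}

\subsection{Concentration at the true parameter}

\begin{lemma}\label{lem_true}
With probability at least $1-(2n)^{-1}$, the weights $\gamma_k^*(X)$ and the weights $1\{Y=k\}$ are both $(s,0)$-accurate under $\EE_n$, with $s=C\sqrt\eta$ for an absolute constant $C$.
\end{lemma}
\begin{proof}
For $f$ as in \eqref{tests}, the variable $F=f_Y(X)$ is $1\{Y=\ell\}$, $1\{Y=\ell\}u^\T N$ or $(u^\T N)^2$. It satisfies Bernstein's moment condition with $\sigma^2=\pi_\ell^*$, $\pi_\ell^*$ and $1$, respectively. The variable $\sum_k\gamma_k^*(X)f_k(X)=\EE[F\mid X]$ has the same mean and, by Jensen's inequality, satisfies the same condition.

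Apply Bernstein's inequality to both variables, for every $\ell$ and every $u$ in a $\frac14$-net of the sphere. Since $L\le n$, a union bound allows $\tau$ to be a constant multiple of $d+\log n$. As $\eta\le\sigma^2$, every deviation is $\lesssim\sigma\sqrt\eta$, which gives \eqref{acc}.
\end{proof}

\subsection{A uniform bound on $T_n$}

For an array $w=(w_{ak})_{a\ne k}$ of vectors in $\RR^d$, let $\|w\|=\max_{a\ne k}\|w_{ak}\|$. Given numbers $\omega_{ak}\in[0,1]$, define
\[
H_{\omega,w}(x)=\sum_a\gamma_a^*(x)\max_{k\ne a}\,\omega_{ak}\left(|w_{ak}^\T(x-\mu_a^*)|-\frac{R_{ak}}{200}\right)_+^2.
\]
This function is convex in $w$, so a coarse net controls it with no discretization error.

\begin{lemma}\label{lem_H}
Fix $\omega$ and a linear space $\mathcal W$ of arrays with dimension $p$. Put $\alpha=\max_a\sum_{k\ne a}\omega_{ak}e^{-c_1\Delta_{ak}}$. For any $\tau>0$, with probability at least $1-e^{-\tau}$,
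\[
\sup_{w\in\mathcal W,\,\|w\|\le1}\EE_nH_{\omega,w}\le32\alpha+16(p\log5+\tau)/n.
\]
\end{lemma}
\begin{proof}
Let $\mathcal N$ be a $\frac12$-net of the unit ball of $\mathcal W$ with $|\mathcal N|\le5^p$. Each $w$ in the ball is the midpoint of a point of $2\mathcal N$ and another point of the ball. By convexity, the supremum is therefore at most the maximum over $2\mathcal N$.

Fix $w$ with $\|w\|\le2$, and let $Z_{ak}=(|w_{ak}^\T N|-R_{ak}/200)_+$. For $y>0$,
\[
\PP(Z_{ak}>y)\le2e^{-(y+R_{ak}/200)^2/8}\le2e^{-c_1\Delta_{ak}}e^{-y^2/8}.
\]
Integrating this tail gives $\EE[e^{Z_{ak}^2/16}-1]\le2e^{-c_1\Delta_{ak}}$. Now $H_{\omega,w}(X)=\EE[\max_{k\ne Y}\omega_{Yk}Z_{Yk}^2\mid X]$. Jensen's inequality and $e^{\omega y}-1\le\omega(e^y-1)$ for $\omega\in[0,1]$ yield
\[
\EE e^{H_{\omega,w}(X)/16}\le1+\sum_a\pi_a^*\sum_{k\ne a}\omega_{ak}\,\EE[e^{Z_{ak}^2/16}-1]\le e^{2\alpha}.
\]
Chernoff's bound and a union bound over $2\mathcal N$ finish the proof.
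\end{proof}

\begin{lemma}\label{lem_Tn}
With probability at least $1-(2n)^{-1}$, every $\theta\in\cB$ satisfies
\[
T_n(\theta)\lesssim\eta+(\rho+dL/n)\,\{1\wedge\err(\theta)\}.
\]
\end{lemma}
\begin{proof}
Let $\eps$ be the smallest element of $\{1/n,2/n,\ldots,1\}$ with $\eps\ge1\wedge\err(\theta)$. Take $w$ from Lemma~\ref{lem_odds}, and set $\omega_{ak}=1\wedge\eps\Delta_{ak}^2$, so that $\omega_{ak}\ge\eps$. Fix a unit vector $u$, a pair $a\ne k$ and $x=\mu_a^*+z$. Dropping the subscript $ak$, put
\[
A=\left(\max\{|u^\T z|,|\nu^\T z|\}-R/200\right)_+,\qquad B=\left(|w^\T z|-R/200\right)_+.
\]
By the second bound in \eqref{odds},
\begin{align}
R(R+|u^\T z|)(1\wedge|D|)&\lesssim R(R+A)\{1\wedge\eps R(R+B)\}\notag\\
&\le\omega(R+A)^2+\eps(R+B)^2~\lesssim~\omega R^2+\omega A^2+\eps B^2.\label{step1}
\end{align}
The middle inequality is clear if $\omega=1$, and is the AM--GM inequality if $\omega=\eps R^4$.

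By the first bound in \eqref{odds}, $\log\gamma_k\le-R^2/8+R(6R/200+A+5\eps B)$. Hence either $\gamma_k\le e^{-R^2/16}$ or $R\le32(A+5\eps B)$. In both cases,
\begin{equation}\label{step2}
\gamma_k\,\omega R^2\lesssim\eps R^6e^{-R^2/16}+\gamma_k(\omega A^2+\eps B^2).
\end{equation}
Multiply \eqref{step1} by $\gamma_a^*\gamma_k$, insert \eqref{step2}, and sum over $a\ne k$ using $\sum_k\gamma_k=1$. This gives
\begin{equation}\label{envelope}
T_n(\theta)\lesssim\eps\rho+\sup_{\|u\|=1}\EE_nH_{\omega,u}+\EE_nH_{\omega,\nu}+\eps\,\EE_nH_{1,w},
\end{equation}
where $u$ also denotes the constant array.

We now apply Lemma~\ref{lem_H} with $\tau=3\log n$.
\begin{itemize}
\item The constant arrays and $\nu$ span a space of dimension at most $d+1$, and the weights $\omega$ have $\alpha\le\eps\rho$. So, for each of the $n$ values of $\eps$, the two middle terms of \eqref{envelope} are $\lesssim\eps\rho+\eta$.
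\item The arrays $((\beta_k-\beta_a)/R_{ak})_{a\ne k}$ form a space of dimension at most $dL$, and unit weights have $\alpha\le\rho$. So $\EE_nH_{1,w}\lesssim\rho+dL/n+\eta$.
\end{itemize}
These $n+1$ events do not depend on $\theta$, and their total failure probability is at most $(n+1)/n^3\le(2n)^{-1}$. Finally, rounding $\eps$ up costs $(\rho+dL/n)/n\lesssim\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_samp}}\label{app_samp}

Work on the events of Lemmas~\ref{lem_true} and~\ref{lem_Tn}. Suppose $\wh\theta^{(t)}\in\cB$, and let $\eps_t=1\wedge\err(\wh\theta^{(t)})$. By Lemma~\ref{lem_E}, the next E-step is $(s,T)$-accurate with
\[
s\lesssim\sqrt\eta,\qquad T\lesssim\eta+(\rho+dL/n)\eps_t.
\]
The quantity $r$ of Lemma~\ref{lem_M} therefore obeys
\[
r+T\lesssim\sqrt{\frac\eta{\pmin}}+\left(\frac\rho{\pmin}+\frac{dL}{n\pmin\sqrt{\Dmin}}+\frac{dL}n\right)\eps_t.
\]
By \eqref{rho} and \eqref{size}, both $\eta/\pmin$ and the bracket are as small as we wish when $C_0$ and $C_1$ are large. Lemma~\ref{lem_M} then gives, for an absolute constant $C$,
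\[
\err(\wh\theta^{(t+1)})\le5(r+T)\le C\sqrt{\eta/\pmin}+\eps_t/4\le1/3.
\]
So the iterates stay in $\cB$, and $\err(\wh\theta^{(t)})\le4^{-t}+2C\sqrt{\eta/\pmin}$ for $t\ge1$ by induction.

It follows that $\eps_t$ and $r$ are both $\lesssim4^{-t}+\sqrt{\eta/\pmin}$. The covariance bound of Lemma~\ref{lem_M} now gives
\[
d(\wh\Sigma^{(t+1)},\Sigma^*)\le s+2T+2L\pmin r^2\lesssim4^{-t}+\sqrt\eta+(\rho+dL/n)\sqrt{\eta/\pmin}+L\eta.
\]
Since $\rho\le\pmin$, $dL/n\le L\eta$ and $\eta\le\pmin$, the third term is at most $\sqrt\eta+L\eta$.\qed

\subsection{Proof of Corollary~\ref{cor_label}}\label{app_label}

By Lemma~\ref{lem_true}, the true labels are $(s,0)$-accurate with $s\lesssim\sqrt\eta$. In particular, $\EE_n(u^\T N)^2\le4$ for all unit $u$. We have $\sum_kg_kf_k-f_Y=\sum_{k\ne Y}g_k(f_k-f_Y)$, so \eqref{incr} shows that $g$ is $(s,T)$-accurate with
\[
T=\sup_{\|u\|=1}\EE_n\Bigl[\sum_{k\ne Y}g_kR_{Yk}(R_{Yk}+|u^\T N|)\Bigr]\le\varphi+2\sqrt\varphi,
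\]
by Cauchy--Schwarz. Either hypothesis gives $T\lesssim\sqrt c\,\pmin\Dmin$. For small $c$, \eqref{acc} then yields $d(\pi^+,\pi^*)\le1/2$, and Lemma~\ref{lem_M} yields $d(M^+,M^*)\le2r\le\sqrt{\Dmin}/4$.

When $\Sigma^*$ is unknown, we also have $LT^2\lesssim c\,(1\wedge\pmin\Dmin)$, and $Ls^2\lesssim\eta/\pmin$ is small. Therefore
\[
d(\Sigma^+,\Sigma^*)\le s+2T+4Ls^2+\frac{4LT^2}{\pmin\Dmin}\le\frac13,
\]
and $\theta^+\in\cB$.\qed

\end{document}
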